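\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{ThmA}{Theorem~\ref{thm:span}}
\newtheorem*{ThmB}{Theorem~\ref{thm:lift}}
\newtheorem*{ThmC}{Theorem~\ref{thm:cong}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
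\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}

\begin{document}
\title[Theta lifts modulo $p$ for definite unitary groups]
{Non-vanishing modulo $p$ of theta lifts for definite unitary groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the theta lift from a definite unitary group of rank $n$ over any CM field to a definite unitary group of rank $m$ is injective modulo ordinary primes, once $m$ exceeds a bound independent of the weight, the level and the prime. For all but finitely many primes, the bound is an explicit cubic polynomial in $n$. Together with the pullback formula, this shows in the unramified case that the standard $L$-value is the exact modulus of congruence between a theta lift and the forms orthogonal to the lifts.
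\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The pullback formula of Garrett \cite{Ga} and B\"ocherer \cite{Bo} describes the restriction of a Siegel Eisenstein series in terms of standard $L$-values. Shimura \cite{Sh1} treated unitary groups, and Takeda \cite{Ta1} obtained the formula for hermitian modular forms of general vector weight over a CM field. One of its main uses is to show that a prime dividing an $L$-value produces a congruence between a lift and a form which is not a lift (e.g.\ \cite{KM}, \cite{Ta2}, \cite{KT}). Such an argument requires that the integrally normalized lift is not itself divisible by the prime. This is usually imposed as a hypothesis and verified in examples.

For theta lifts between unitary groups, these congruences are the subject of the program of Harris, Li and Skinner \cite{HLS}. Prasanna \cite{Pr} posed the problem of non-vanishing modulo $p$ for general dual pairs. Finis \cite{Fi} treated the pair $(\mathrm{U}(1),\mathrm{U}(1))$, and Lee \cite{Le} studied the lifts from $\mathrm{U}(1)$ to a definite $\mathrm{U}(2)$. For lifts from definite orthogonal groups to symplectic groups there are results of Hsieh--Namikawa \cite{HN} and Zhang \cite{Zh}, which use Fourier coefficients and Ratner's theorems. If both groups are definite, the lift has no Fourier coefficients, and each of its values is a sum over a class set which grows with the level. We know of no earlier result for such pairs in general rank. We give one here, under the assumption that the second group is large.

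Let $K$ be a CM field with maximal totally real subfield $K^+$, and let $\Sigma$ be a CM type with reflex field $K^*$. Let $W$ be a totally positive definite hermitian space of dimension $n$ over $K$. We put
\[
d=[K^+:\Q],\qquad d^*=[K^*:\Q],\qquad m_1=dd^*n^3+14n+1 .
\]
Thus $m_1=2n^3+14n+1$ for an imaginary quadratic field. We view $H=\mathrm{U}(W)$ as a group over $\Q$ and put $X=H(\Q)\backslash H(\A_f)$.

A prime $\fP\mid p$ of $\Zb$ is called \emph{ordinary} if the set $\{\sigma^{-1}\fP\mid\sigma\in\Sigma\}$ of primes of $K$ is disjoint from its complex conjugate. This holds, for example, whenever $p$ splits completely in $K$. We write $\cO$ for the local ring of $\Zb$ at $\fP$.

Let $V$ be a second totally positive definite hermitian space. The theta functions on $(V\otimes_KW)\otimes_\Q\R$ form a model $(\omega,\cT(V\otimes W))$ of the finite part of the Weil representation. They are sections of line bundles on CM abelian varieties, so this model has a canonical integral structure. Each $\vt\in\cT(V\otimes W)$ defines a locally constant function $\theta_\vt(h)=(\omega(h)\vt)(0)$ on $X$. Our main theorem solves the basis problem for these functions over $\cO$.

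\begin{ThmA}
There are a finite set $S$ of primes and an integer $m_0$ with the following property. Let $\fP\mid p$ be ordinary, and assume that either
\begin{enumerate}
\item $\dim V>m_1$ and $p\notin S$, or
\item $\dim V>m_0$.
\end{enumerate}
Then, for every compact open subgroup $U\subset H(\A_f)$ acting freely on $X$, the map
\[
\theta:\cT(V\otimes W)_{\cO}^{U}\longrightarrow C(X/U,\cO)
\]
is surjective.
\end{ThmA}

In particular, every non-zero automorphic form modulo $\fP$ has a non-zero theta lift. Neither $S$ nor $m_0$ depends on $V$ or $U$, and the level may be divisible by $p$. There is no hypothesis on Galois representations or on Hecke eigenvalues at $p$.

Now let $V=K^m$ with the standard form. Differential operators applied to $\vt$ give a lift $\Theta_\vt$ of vector-valued forms from $H$ to $G=\mathrm{U}(V)$. The weights for which the archimedean lift is non-zero are indexed by families $\lambda=(\lambda_\sigma)_{\sigma\in\Sigma}$ of partitions of length at most $n$. A form is \emph{primitive} if it is integral and non-zero modulo $\fP$. The precise definitions are in Section~\ref{sec:lift}.

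\begin{ThmB}
Let $m>m_1$. Outside a finite set of primes $p$, independent of $m$, the following holds for every ordinary $\fP\mid p$. For every primitive form $\varphi$ on $H$, of any weight $\lambda$ and any level $U$ prime to $p$, there is a $U$-invariant $\vt\in\cT(V\otimes W)_\cO$, unramified at $p$, such that $\Theta_\vt(\varphi)$ is primitive.
\end{ThmB}

Under the unramified hypothesis (U) of Section~\ref{sec:cong} there is a canonical lift $\Theta$ in level one. Let $\mathbb{L}(\varphi)$ be the value $L(\frac{m-n+1}2,\varphi\otimes\chi,\mathrm{St})$, normalized by CM periods as in \eqref{eq:L}.

\begin{ThmC}
Assume \textup{(U)} and $m>m_1$. Outside a finite set of primes $p$, independent of the weight, the following holds for every ordinary $\fP\mid p$. Let $\varphi$ be a primitive Hecke eigenform of level one and weight $\lambda$, with $p>m+\max_\sigma|\lambda_\sigma|$.
\begin{enumerate}
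\item The lift $\Theta(\varphi)$ is primitive, and $\mathbb{L}(\varphi)\in\cO$.
\item For an ideal $\mathfrak a\subset\cO$, the lift $\Theta(\varphi)$ is congruent modulo $\mathfrak a$ to an integral form orthogonal to the image of $\Theta$ if and only if $\mathbb{L}(\varphi)\in\mathfrak a$.
\item If $\fP$ divides $\mathbb{L}(\varphi)$, some eigenform orthogonal to the image of $\Theta$ has the same Hecke eigenvalues away from $p$ as $\Theta(\varphi)$ modulo $\fP$.
\end{enumerate}
\end{ThmC}

We do not reach the range $m>2n$ known in characteristic zero, nor the case $m=n+1$ of tempered endoscopic lifts. We prove nothing at non-ordinary primes.

The proof has three steps. First we show that a theta function supported on one double coset of a fixed level yields one supported on an arbitrarily small double coset, at the cost of raising the rank by $7n$. This uses the fact that the Iwasawa algebra of a congruence subgroup of $H(\Q_p)$ has no zero divisors. Next, the product formula gives theta functions of bounded rank which separate the double cosets of an auxiliary level $\ell^r$, as long as $\ell^r$ is less than a small power of $p$. Finally, Castelnuovo's lemma on an abelian variety converts level $\ell^r$ into level $p$ with a bounded number of further factors. The underlying arithmetic theory of theta functions is due to Mumford \cite{Mu}, Norman \cite{No} and Bannai--Kobayashi \cite{BK}. The use of algebraic geometry in characteristic $p$ to show that a measure is non-zero goes back to Sinnott \cite{Si}.

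Section~2 collects what we need about theta functions. Section~3 carries out the first step. Section~4 carries out the other two and proves Theorem~\ref{thm:span}. Section~5 deals with vector weights and congruences.

\medskip
\textbf{Notation.}
We regard $\Qb$ as a subfield of $\C$ and write $\F=\cO/\fP\cO$, an infinite field. We put $W_f=W\otimes\A_f=W_p\times W^p$ and $H_f=H(\A_f)=H_p\times H^p$, and use the same convention for lattices and subgroups. We write $C(Y,R)$ for the locally constant $R$-valued functions on $Y$, and $\cS(Y,R)$ for those of compact support. The characteristic function of $Y$ is $\one_Y$. The image of $hU$ in the compact space $X$ is $[h]_U$. The number $|\lambda_\sigma|$ is the sum of the parts of $\lambda_\sigma$.

\section{Theta Functions with Complex Multiplication}

\subsection{As Analytic Functions}
Fix $\delta\in K$ with $\bar\delta=-\delta$ and $\operatorname{Im}\sigma(\delta)<0$ for $\sigma\in\Sigma$. The complex vector space $W_\R=\bigoplus_{\sigma\in\Sigma}W\otimes_{K,\sigma}\C$ has dimension $dn$ and carries the positive definite form $\mathsf h=\sum_\sigma2|\sigma(\delta)|(\ ,\ )_\sigma$, linear in the first variable. The alternating form $E=\operatorname{Im}\mathsf h$ is rational on $W$. For $x\in W_\R$ and an entire function $\vt$ on $W_\R$, we put
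\[
(\tau_x\vt)(z)=\exp\bigl(-\pi\mathsf h(z,x)-\tfrac\pi2\mathsf h(x,x)\bigr)\,\vt(z+x).
\]
Then
\begin{equation}\label{eq:heis}
\tau_x\tau_y=e^{-\pi iE(x,y)}\tau_{x+y}.
\end{equation}

\begin{dfn}
A \emph{theta datum} consists of a $\Z$-lattice $L\subset W$ with $E(L,L)\subset\Z$ and a map $\alpha:L\to\{\pm1\}$ with $\alpha(x+y)=(-1)^{E(x,y)}\alpha(x)\alpha(y)$. We write $\cT(L,\alpha)$ for the space of entire functions with $\tau_x\vt=\alpha(x)\vt$ for $x\in L$. The union of these spaces is $\cT=\cT(W)$.
\end{dfn}

The operators $\tau_x$ $(x\in W)$ extend by continuity to $x\in W_f$, and $\cT$ is the irreducible smooth representation of the Heisenberg group of $W_f$. It carries a smooth representation $\omega$ of $H_f$ such that
\begin{equation}\label{eq:weil}
\omega(h)\tau_x=\tau_{hx}\,\omega(h)\quad(h\in H_f),\qquad \omega(\gamma)\vt=\vt\circ\gamma^{-1}\quad(\gamma\in H(\Q)).
\end{equation}
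This is the finite part of the Weil representation \cite{GR}, \cite{Ku}, twisted by an automorphic character so that $H(\R)$ fixes the Gaussian. Two representations satisfying \eqref{eq:weil} differ by a character of finite order. We fix one and put $\theta_\vt(h)=(\omega(h)\vt)(0)$.

Everything in this section also applies to $V\otimes W$. On $\cT(V\otimes W)$ we allow any action of $H_f$ satisfying \eqref{eq:weil}. On $\cT(W^m)=\cT^{\otimes m}$ we use $\omega^{\otimes m}$, again written $\omega$, so that $\theta_{\vt\otimes\vt'}=\theta_\vt\theta_{\vt'}$. We say that the elements of $\cT^{\otimes m}$ have \emph{rank} $m$.

We fix a theta datum $(\Lambda,\alpha)$ with $\Lambda$ self-dual for $E$. Then $\cT(\Lambda,\alpha)$ is spanned by one function $\vt_0$. As $x$ runs over representatives of $W/\Lambda$, the functions $\tau_x\vt_0$ form a basis of $\cT$. They are eigenvectors of $\tau(\Lambda)$ with distinct systems of eigenvalues. Those with $x\in N^{-1}\Lambda$ span $\cT[N]:=\cT(N\Lambda,\alpha)$. We say that the elements of $\cT[N]^{\otimes m}$ have \emph{conductor dividing} $N$.

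We also fix a compact open subgroup $\cK=\prod_q\cK_q$ of $H_f$ which fixes $\vt_0$. It preserves $\Lambda$. We call $p$ \emph{good} if it is odd and unramified in $K$, the lattice $\Lambda_p$ is stable under $\cO_K$, and $\cK_p$ is its full stabilizer. Almost all primes are good. We fix a good prime $\ell$ which splits completely in $K$.

\subsection{As Sections of Line Bundles}
We recall the algebraic theory from \cite{Mu} and \cite[\S2]{BK}. The space $\cT(L,\alpha)$ is the space of sections of a symmetric ample line bundle $\cL$ on $A_L=W_\R/L$, rigidified at the origin. Since $A_L$ has complex multiplication, it comes from an abelian scheme $\cA_L$ over $\Zb$. The rigidified bundle $\cL$ extends uniquely to $\cA_L$. The module $H^0(\cA_L,\cL)$ is free of finite rank, and its formation commutes with base change. We put
\[
\cT_{\Zb}=\bigcup_{(L,\alpha)}H^0(\cA_L,\cL),\qquad \cT_R=\cT_{\Zb}\otimes_{\Zb}R,
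\]
and scale $\vt_0$ to be a generator of $H^0(\cA_\Lambda,\cL)$. The space $\cT_\F$ is the union of the spaces of sections on the abelian varieties $\cA_{L,\F}$.

Evaluation at $0$ maps $\cT_{\Zb}$ into $\Zb$, and $H(\Q)$ preserves $\cT_{\Zb}$. Let $\iota\vt(z)=\vt(-z)$. For $L$ small enough and \emph{any} lift $\tilde\tau$ to $\cL$ of the translation by $x/2$, we have
\begin{equation}\label{eq:mum}
\tau_x=\tilde\tau\,\iota\,\tilde\tau^{-1}\iota .
\end{equation}
A lift exists over $\Zb$, so $\tau_x$ also preserves $\cT_{\Zb}$.

\subsection{As $p$-adic Measures}
Let $\fP\mid p$ be ordinary. We write $W_p=\X\oplus\Y$, where $\Y$ is the sum of the completions of $W$ at the primes $\sigma^{-1}\fP$ $(\sigma\in\Sigma)$. Both summands are isotropic and free of rank $n$ over $K^+_p=K^+\otimes\Q_p$, and $H_p=\GL_{K_p^+}(\X)$. The varieties $\cA_{L,\F}$ are ordinary, and $\Y$ corresponds to the connected part of the $p$-divisible group.

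Let $(L,\alpha)$ be a datum with $L_p=L_\X\oplus L_\Y$ and with $\alpha$ trivial on both summands. Such data are cofinal. Let $\X_L\subset\X$ be the lattice dual to $L_\Y$. Over $\cO$, the connected part of $\cA_L[p^r]$ is the diagonalizable group
\[
\cG_r=\operatorname{Spec}\cO[\X_L/p^r\X_L].
\]
Let $L'$ be obtained from $L$ by replacing $L_\X$ with $p^rL_\X$, and $L''$ from $L'$ by replacing $L_\Y$ with $p^{-r}L_\Y$. The isogeny $\cA_{L'}\to\cA_L$ is \'etale and identifies the kernel of $\cA_{L'}\to\cA_{L''}$ with $\cG_r$. The bundle $\cL$ descends from $\cA_{L'}$ to $\cA_{L''}$. This has two consequences.
\begin{enumerate}
\item[(a)] The group scheme $\cG_r$ acts on $H^0(\cA_{L',\cO},\cL)$, its points acting by the $\tau_y$ with $y\in p^{-r}L_\Y$.
\item[(b)] There is a trivialization of $\cL|_{\cG_r}$ in which a section $\vt$ becomes the function $y\mapsto(\tau_y\vt)(0)$.
\end{enumerate}

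\begin{lem}\label{lem:model}
There is a factorization $\cT_\cO=\cT^p_\cO\otimes\cS(\X,\cO)$, with $\vt_0=\xi_0\otimes\phi_0$, which has the following properties.
\begin{enumerate}
\item The vectors $\tau_x\xi_0$ $(x\in W^p/\Lambda^p)$ form a basis of $\cT^p_\cO$.
\item On $\cS(\X,\cO)$, the group $\X$ acts by translations and $\Y$ acts through multiplication by characters. An element $h\in H_p$ acts by $\phi\mapsto\eta(h)\,\phi\circ h^{-1}$ for a smooth character $\eta$.
\item The group $H_f$ preserves $\cT_\cO$. In particular it preserves $\cT_{\Qb}$, and $\eta$ takes values in $\cO^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\C$ we take the Schr\"odinger model at $p$. The formula in (2) follows from \eqref{eq:weil} and Schur's lemma. The projections to the eigenspaces of $\tau(\Lambda^p)$ have coefficients in $\cO$. Hence $\cT_\cO=\bigoplus_x\tau_x\xi_0\otimes\cS'$ for an $\cO$-form $\cS'$ of $\cS(\X,\C)$.

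The module $\cS'$ is stable under translations. A representation of a diagonalizable group is the sum of its weight spaces, so by (a) it is also stable under multiplication by $\one_Y$ for each compact open $Y$. Thus the module $\{c\in\C\mid c\one_Y\in\cS'\}$ is the same for all lattices $Y$. It is free of rank one, and $\cS'=\cS(\X,\cO)$ after rescaling.

The same eigenspace decomposition shows that every free $\cO$-form of $\cT^p$ stable under $\tau(W^p)$ is a multiple of $\cT^p_\cO$. Together with (2), this gives $\omega(h)\cT_\cO=c(h)\cT_\cO$ for a homomorphism $c:H_f\to\C^\times/\cO^\times$. It is trivial on $H(\Q)$ and on $\cK$, so its image is finite. Since $\C^\times/\cO^\times$ is torsion free, $c$ is trivial.
\end{proof}

For $\xi\in\cT^p_\cO$ we obtain an $\cO$-valued measure on $\X$,
\[
\mu_\xi(\phi)=(\xi\otimes\phi)(0).
\]
By (b), the restriction to $\cG_r$ of a section $\xi\otimes\phi$ on $\cA_L$ is
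\begin{equation}\label{eq:jet}
\sum_{a\in\X_L/p^r\X_L}\mu_\xi(\phi\one_a)\,[a]\ \in\ \cO[\X_L/p^r\X_L].
\end{equation}
If $p$ is good, then $\Lambda_p=\X_0\oplus\Y_0$, we may take $\phi_0=\one_{\X_0}$, and $\eta$ is trivial on $\cK_p=\GL(\X_0)$.

\begin{lem}\label{lem:inj}
If $\xi$ is non-zero modulo $\fP$, then the restriction of $\mu_\xi$ to each non-empty compact open set $Y\subset\X$ is non-zero modulo $\fP$.
\end{lem}
\begin{proof}
The vector $\xi\otimes\one_Y$ reduces to a non-zero section on some $\cA_{L,\F}$. If the restriction of $\mu_\xi$ vanished, then by \eqref{eq:jet} this section would vanish on every $\cG_r$, hence on the formal neighborhood of the origin. This is impossible on an integral variety.
\end{proof}

\subsection{Galois Conjugates}
\begin{lem}\label{lem:gal}
\begin{enumerate}
\item Let $\vt\in\cT_{\Qb}^{\otimes m}$. The numbers $(\tau_x\vt)(0)$ and all their conjugates are bounded independently of $x$. There are a number field $F_0\supset K^*$ and a character $s:\Gal(\Qb/F_0)\to(\cO_K\otimes\Z_\ell)^\times$, unramified outside $\ell$, such that
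\[
\varrho\bigl((\tau_x\vt)(0)\bigr)=(\tau_{s(\varrho)x}\vt)(0)\qquad(x\in W_\ell^m,\ \varrho\in\Gal(\Qb/F_0)).
\]
\item Let $m$ be even and $\varrho\in\Gal(\Qb/K^*)$. There are a $\varrho$-semilinear bijection $\vt\mapsto\vt^\varrho$ of $\cT_{\Zb}^{\otimes m}$ and a character $\eta_\varrho$ of $H_f$ of finite order such that $\varrho\circ\theta_\vt=\eta_\varrho\theta_{\vt^\varrho}$. There is an integer $N_\varrho$ such that $\vt^\varrho$ has conductor dividing $N_\varrho\ell^\infty$ whenever $\vt$ has conductor dividing $\ell^\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:mum}, the operator $\tau_x$ is attached algebraically to the point $x$ of the adelic Tate module. The triple consisting of the abelian variety, the bundle and the section $\vt$ has finitely many conjugates. For each of them, $|(\tau_x\vt)(0)|$ is a continuous function on a compact torus. This gives the bound. For the rest of (1), take a field $F_0$ over which the triple and the endomorphisms are defined and the reduction is everywhere good. Then $s$ is the action on the $\ell$-adic Tate module.

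For (2) we use the main theorem of complex multiplication \cite[\S18]{Sh2}. It gives a finite idele $t$ of $K$ and a rational number $q>0$ such that $\varrho A_L=W_\R/tL$, the map $\varrho$ acts on torsion points by $t$, and $\varrho\cL$ has Riemann form $qE$. So $\varrho$ carries $\cT_{\Zb}$ to the corresponding module for the form $q(\ ,\ )$. It carries $\tau_x$ to $\tau_{tx}$ and commutes with $H(\Q)$ and with evaluation at $0$. The transported action of $H_f$ therefore satisfies \eqref{eq:weil}.

The hermitian planes $\langle q,q\rangle$ and $\langle1,1\rangle$ have the same discriminant and signatures, so they are isometric. For even $m$ this brings us back to $\cT_{\Zb}^{\otimes m}$, with an action of $H_f$ which differs from $\omega$ by a character $\eta_\varrho$. For $N_\varrho$ we take a conductor of $(\vt_0^{\otimes m})^\varrho$.
\end{proof}

\subsection{The Pullback of the Siegel Eisenstein Series}
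Let $V=K^m$ and $G=\mathrm{U}(V)$. By restriction from $\mathrm{U}(V\otimes W)$, the group $G_f$ acts on $\cT^{\otimes m}$ and commutes with $H_f$. An element $Q\in\Sym(W_\R^m)$ defines a holomorphic differential operator $\partial_Q$ with constant coefficients. We put
\[
\theta(g,h;Q,\vt)=\bigl(\partial_{g_\infty Q}\,\omega(g_f,h)\vt\bigr)(0)\qquad(g\in G(\A),\ h\in H_f).
\]
Let $\langle\vt,\vt'\rangle$ be the mean value over $z$ of $(\tau_z\vt)(0)\overline{(\tau_z\vt')(0)}$. We give $\Sym(W_\R^m)$ the Fock inner product, for which $\langle w^k,w^k\rangle=k!\,\pi^k\mathsf h(w,w)^k$. The following is the Siegel--Weil formula in the convergent range \cite{We}, \cite{Ic}, written as in \cite{Li}.

\begin{fact}\label{fact:sw}
Let $m>2n$, and give $G(\Q)\backslash G(\A)$ volume one. Then
\[
\int_{G(\Q)\backslash G(\A)}\theta(g,h;Q,\vt)\,\overline{\theta(g,h';Q',\vt')}\,dg
=\sum_{\gamma\in H(\Q)}\langle\gamma Q,Q'\rangle\,\langle\omega(\gamma h)\vt,\omega(h')\vt'\rangle .
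\]
The sum converges absolutely. It is the pullback to $H\times H$ of a Siegel Eisenstein series on $\mathrm{U}(n,n)$.
\end{fact}

We need the following known consequence (cf.\ \cite{Li}).

\begin{cor}\label{cor:zero}
The map $\theta:\cT_{\Qb}^{\otimes(2n+1)}\to C(X,\Qb)$ is surjective.
\end{cor}
\begin{proof}
We may work over $\C$. Suppose that an irreducible subrepresentation of $C(X,\C)$ annihilates the image, and take a factorizable vector $\varphi\ne0$ in it. Fact~\ref{fact:sw} gives
\[
\int_{H_f}\langle\omega(h)\vt,\vt\rangle\,\langle h\varphi,\varphi\rangle\,dh=0\qquad\text{for all }\vt .
\]
For factorizable $\vt$, this is an absolutely convergent Euler product. At every finite place the pair is in the stable range, so a local matrix coefficient of $\omega$ can be chosen to be the characteristic function of an arbitrarily small open subgroup. Hence all factors can be made non-zero, which is a contradiction.
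\end{proof}

\section{Localization}
In this section $\fP\mid p$ is a fixed ordinary prime. Congruences are modulo $\fP$, and the support of a function means the support of its reduction.

\subsection{Theta Functions on One Orbit}
We call $J\subset H_p$ \emph{small} if it is the principal congruence subgroup of level $p^i>2$ of some lattice in $\X$, and $\eta$ is trivial on $J$. We write $J(r)$ for its subgroup of level $p^{i+r}$. Fix a basis $e\in\X^n$ of $\X$. For $f\in C(J,\cO)$, we define
\[
\vt[f]=\xi_0^{\otimes n}\otimes\phi\in\cT_\cO^{\otimes n},
\]
where $\phi(ue)=f(u)$ for $u\in J$, and $\phi=0$ outside the compact open set $Je$. This vector is fixed by $\cK^p$, and $\omega(u)\vt[f]=\vt[f(u^{-1}\cdot)]$ for $u\in J$.

\begin{lem}\label{lem:orbit}
Let $h\in H_f$ and let $J$ be small. There is an integer $c$ such that the following hold for all $r\ge0$.
\begin{enumerate}
\item There is $f\in C(J/J(r+c),\cO)$ with $\theta_{\vt[f]}(hu)\equiv\one_{J(r)}(u)$ for all $u\in J$.
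\item There is $v\in J$ with $\theta_{\vt[\one_{J(r)v}]}(h)\not\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
The reduction of $f\mapsto\theta_{\vt[f]}(h)$ is a measure $\nu\in\F[[J]]$. It is non-zero by Lemma~\ref{lem:inj}, applied to $W^n$. Hence some coset of some $J(r_0)$ has non-zero measure. By additivity, for each $r\ge r_0$ some coset of $J(r)$ has non-zero measure. This is (2) for $r\ge r_0$. \emph{We assert and use \textup{(2)} only for such $r$.}

We have $\theta_{\vt[f]}(hu)\equiv Tf(u)$, where $Tf(u)=\int_Jf(u^{-1}v)\,d\nu(v)$. Let $I$ be the augmentation ideal of $\F[[J]]$, and let $C_a\subset C(J,\F)$ be the annihilator of $I^{a+1}$. The group $J$ is uniform, so the graded ring of $\F[[J]]$ is a polynomial ring in $dn^2$ variables. Moreover, $I^{a+1}$ is topologically spanned by the ordered monomials of degree greater than $a$ in the elements $u_k-1$, where the $u_k$ form a minimal set of generators \cite[Chapter~7]{DDMS}. It follows that
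\[
C(J/J(r),\F)\subset C_{dn^2(p^r-1)},\qquad C_a\subset C(J/J(r'),\F)\quad\text{if }a<p^{r'}.
\]
Let $\nu\in I^b\smallsetminus I^{b+1}$. The transpose of $T$ is $\kappa\mapsto\check\kappa\nu$, where $\check\kappa$ is the image of $\kappa$ under inversion. As the graded ring is a domain, this induces an injection $\F[[J]]/I^{a+1}\to\F[[J]]/I^{a+b+1}$. Therefore $T$ maps $C_{a+b}$ onto $C_a$. Any $c$ with $p^c>dn^2+b$ now gives (1).
\end{proof}

Let $r\ge r_0$ and let $v$ be as in (2). If $\vt$ is fixed by $J(r')$ for some $r'\ge r$, we put
\[
\Ind_r\vt=\sum_{u\in J(r)/J(r')}\omega(u)\bigl(\vt[\one_{J(r')v}]\otimes\vt\bigr).
\]
This raises the rank by $n$ and gives a vector fixed by $J(r)$. If the reduction of $\theta_\vt$ is constant on $yJ(r)$, then
\begin{equation}\label{eq:ind}
\theta_{\Ind_r\vt}(y)\equiv\theta_{\vt[\one_{J(r)v}]}(y)\,\theta_\vt(y).
\end{equation}
The operation $\Ind_r$ takes the place of averaging over the pro-$p$ group $J(r)$.

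\subsection{Shrinking the Support}
\begin{dfn}
A vector $\beta\in\cT_\cO^{\otimes j}$ is a \emph{bump} of rank $j$ at $h\in H_f$ if $\theta_\beta(h)\not\equiv0$ and $\theta_\beta$ is supported in $[h]_{\cK^pJ}$ for some small $J$.
\end{dfn}

\begin{prop}\label{prop:key}
Let $\beta$ be a bump of rank $j$ at $h$, and let $U\subset H_f$ be an open subgroup. There are a compact open subgroup $U'=U'^pU'_p\subset U$ and a $U'$-invariant $\vt\in\cT_\cO^{\otimes(j+7n)}$ such that
\[
\theta_\vt\equiv\one_{[h]_{U'}}.
\]
They can be chosen with the following further properties.
\begin{enumerate}
\item For some basis $e'$ of $\X$, the $p$-component of $\vt$ is supported where $(x_1,\dots,x_n)\in U'_pe'$.
\item If $\beta$ has conductor dividing $N_1p^\infty$ and $U$ contains the principal congruence subgroup of level $N_1$ in $\cK^p$, then $\vt$ has conductor dividing $c_0N_1^2p^\infty$. Here $c_0$ depends only on $\Lambda$.
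\end{enumerate}
\end{prop}
\begin{proof}
We first separate points in the direction away from $p$. Fix a $K$-basis $w_1,\dots,w_n\in\Lambda$ of $W$. For $N$ prime to $p$, put
\[
U_N=\{u\in\cK^p\mid uw_k\equiv w_k\bmod N\Lambda^p\text{ for all }k\}.
\]
We choose $N$ so that $U_N$ lies in $U$ and fixes $\beta$. In the situation of (2), we can take for $N$ the prime-to-$p$ part of $c_0N_1^2$. By Lagrange's theorem, $2N=a_1^2+\dots+a_5^2$ with $a_1=1$. We put
\[
x=(a_iw_k/N)_{i,k}\in(W^p)^{5n},\qquad \xi=\tau_x\xi_0^{\otimes5n}.
\]
For $u\in U_N$ we have $ux=x+y$, where $y=(a_iy_k)_{i,k}$ with $y_k\in\Lambda^p$. Then $E(x,y)=2\sum_kE(w_k,y_k)$ is even. Also $\tau_y$ fixes $\xi_0^{\otimes5n}$, because $\sum_ia_i$ is even. By \eqref{eq:heis} and \eqref{eq:weil}, $U_N$ fixes $\xi$.

Since $a_1=1$, the points $ux$ $(u\in\cK^p/U_N)$ are distinct modulo $(\Lambda^p)^{5n}$. By Lemma~\ref{lem:model}, the vectors $\omega(h^pu)\xi$ are linearly independent modulo $\fP$. By Lemma~\ref{lem:inj}, so are their measures. Hence there is $\psi=\xi\otimes\phi$ such that
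\[
\theta_\psi(hu)\equiv\one_{U_N}(u)\qquad(u\in\cK^p).
\]

Let $J$ be the small group attached to $\beta$. Take $r\ge r_0$ so large that $J(r)$ lies in $U$ and fixes $\beta$ and $\psi$. We put $U'=U_NJ(r)$, take $f$ as in Lemma~\ref{lem:orbit}(1), and set $\vt'=\vt[f]\otimes\psi\otimes\beta$.

Consider a point in the support of $\theta_{\vt'}$. The factor $\beta$ shows that it has the form $huu_p$ with $u\in\cK^p$ and $u_p\in J$. The factor $\vt[f]$ gives $u_p\in J(r)$. The factor $\psi$ then gives $u\in U_N$. Conversely, the reduction of each factor is a non-zero constant on $hU'$. Thus $\theta_{\vt'}$ is congruent to a unit multiple of $\one_{[h]_{U'}}$.

The vector $\Ind_r\vt'$ is fixed by $U'$ and has rank $j+7n$. By \eqref{eq:ind}, a unit multiple of it has all the required properties, with $e'=ve$.
\end{proof}

\subsection{Existence of Bumps}
\begin{lem}\label{lem:sep}
Let $h,h'\in H_f$ and $c\in\F^\times$. If $\theta_\vt(h')=c\,\theta_\vt(h)$ for all $\vt\in\cT_\F$, then $h'\in H(\Q)h$.
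\end{lem}
\begin{proof}
Take a datum $(L,\alpha)$ such that $L$ is stable under $\cO_K$ and $E(L,L)\subset3\Z$. The operators $\omega(h)$ and $\omega(h')$ identify $\cT(L,\alpha)_\F$ with complete very ample linear systems on $A=\cA_{hL,\F}$ and $A'=\cA_{h'L,\F}$. We obtain embeddings of $A$ and $A'$ in the same projective space. For $x\in W_f$, the image of the torsion point $hx$ of $A$ is given by the functional
\[
\vt\longmapsto(\tau_{hx}\omega(h)\vt)(0)=\theta_{\tau_x\vt}(h).
\]
By hypothesis it coincides with the image of the point $h'x$ of $A'$.

Torsion points are Zariski dense. So the two embeddings have the same image, and there is an isomorphism $A\to A'$ sending $hx$ to $h'x$. It preserves the origin and commutes with $\cO_K$. The $K$-linear quasi-homomorphisms $A\to A'$ include $\operatorname{End}_K(W)$, and the action on a Tate module away from $p$ shows that there are no others. Our isomorphism is therefore given by some $\gamma\in\GL_K(W)$.

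We have $\gamma h=h'$ on $W^p$, so $\gamma$ is unitary. The \'etale $p$-power torsion gives $\gamma h=h'$ on $\X$. An element of $H_p$ is determined by its action on $\X$, so $\gamma h=h'$.
\end{proof}

\begin{prop}\label{prop:fixed}
For each $p$ there is an integer $j(p)$ such that, for every ordinary $\fP\mid p$ and every $h$, there is a bump at $h$ of rank at most $j(p)$.
\end{prop}
\begin{proof}
Fix $\fP$ and a small $J$. The functions $\theta_\vt$ $(\vt\in\cT_\F)$ have no common zero. By Lemma~\ref{lem:sep} and compactness, finitely many of them define a map from $X$ to a projective space, each of whose fibers lies in one orbit of $\cK^pJ$. These functions take finitely many values, which lie in some finite field $\F_q$.

For each point of the image, choose a homogeneous polynomial over $\F_q$ which vanishes at all the other points of the image but not at this one. We can take the same degree for all points. The $(q-1)$-st powers of these polynomials give the characteristic functions of the fibers. Their lifts to $\cT_{\Zb}^{\otimes j}$ provide bumps at every $h$.

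Only finitely many algebraic numbers occur as values of these lifts. So they remain bumps for all primes in a neighborhood of $\fP$ in the compact space of ordinary primes above $p$. Finitely many such neighborhoods cover this space.
\end{proof}

\section{Uniformity in the Prime}
In this section constants do not depend on $p$. Let $J_\ell$ be the principal congruence subgroup of level $\ell$ in $\cK_\ell$. We put $\cK(r)=\cK^\ell J_\ell(r)$ and $\kappa=dd^*n^2$.

\subsection{Level $\ell^r$}
\begin{prop}\label{prop:height}
There are $c_1>0$ and integers $r_0,N_0$ such that the following holds for almost all $p$ and all ordinary $\fP\mid p$. If $r\ge r_0$ and $\ell^{\kappa r}\le c_1p$, then for every $h\in H_f$ there is $\beta\in\cT_\cO^{\otimes(6n+1)}$, of conductor dividing $N_0\ell^\infty$, such that the reduction of $\theta_\beta$ has support exactly $[h]_{\cK(r)}$.
\end{prop}
\begin{proof}
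As $X/\cK(0)$ is finite, we may fix $h_0$ and assume $h\in h_0J_\ell$. We put $B=J_\ell/J_\ell(r)$ and $M=|B|=\ell^{dn^2r}$.

\emph{Step 1: a spanning family in characteristic zero.}
Choose a prime $\mathfrak L\mid\ell$ of $\Zb$. It is ordinary. In this step we use the notation of Section~3 for $\mathfrak L$, $h_0$ and $J_\ell$, with $e$ a basis of $\X_0$. Lemma~\ref{lem:orbit} provides $c$ and $r_0$. Let $\vt_1$ be a non-zero multiple of $\vt[\one_{J_\ell}]^{\otimes2}$ such that $\vt_1$ and $\omega(h_0)\vt_1$ both lie in $\cT_{\Zb}^{\otimes2n}$. It is fixed by $\cK(0)$. For $y\in\ell^{-r-c-1}\Y_0^{2n}$, we put
\[
\vt_y=\sum_{w\in J_\ell(r)/J_\ell(r+c)}\tau_{wy}\vt_1,\qquad f_y(u)=\theta_{\vt_y}(h_0u)\quad(u\in B).
\]
By Fourier inversion, the vectors $\tau_y\vt_1$ span the same $\Qb$-space as the vectors $\vt[f]\otimes\vt[f']$ with $f,f'$ defined on $J_\ell/J_\ell(r+c)$. So the $\vt_y$ span the $J_\ell(r)$-invariants of this space.

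These invariants include $\Ind_r\vt[f]$, with $f$ as in Lemma~\ref{lem:orbit}(1), and its translates under $J_\ell$. By \eqref{eq:ind}, the corresponding functions on $B$ reduce modulo $\mathfrak L$ to non-zero multiples of all the delta functions. Hence the $f_y$ span $C(B,\Qb)$.

\emph{Step 2: the rank modulo $p$.}
We have
\[
f_y(u)=\sum_w\bigl(\tau_{h_0uwy}\,\omega(h_0)\vt_1\bigr)(0),
\]
and the number of terms does not depend on $r$. We apply Lemma~\ref{lem:gal}(1) to $\omega(h_0)\vt_1$. The $f_y(u)$ are algebraic integers whose conjugates are bounded by a constant $C$. They lie in a finite extension $F_r$ of $F_0$ which is unramified at $p$, provided that $p\nmid\ell\operatorname{disc}(F_0)$. The group $\Gal(\Qb/F_0)$ permutes the $f_y$.

Let $\Delta\ne0$ be a minor of size $M$ of the matrix $(f_y(u))$. By Hadamard's inequality, its conjugates have absolute value at most $(C\sqrt M)^M$. Let $\mathfrak p=\fP\cap K^*$. Suppose that the matrix has rank at most $M/2$ modulo every prime above $\mathfrak p$. As $F_r$ is unramified at $p$, the ideal $\mathfrak p^{\lceil M/2\rceil}$ then divides $\Delta$. Taking norms, we obtain
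\[
p^{M/(2d^*)}\le(C\sqrt M)^M,\qquad\text{that is,}\qquad p\le C^{2d^*}\ell^{\kappa r}.
\]
This is false if $c_1<C^{-2d^*}$. So the rank exceeds $M/2$ modulo $\fQ=\varrho^{-1}\fP$ for some $\varrho\in\Gal(\Qb/K^*)$. The rank depends only on $\fQ\cap F_0$, so we can take $\varrho$ from a fixed finite set.

\emph{Step 3: products.}
Let $R\subset C(B,\Zb/\fQ)$ be the span of the reductions of the $f_y$. It is stable under right translation, and $\dim R>M/2$. We claim that the products of two elements of $R$ span $C(B,\Zb/\fQ)$. Otherwise their annihilator is a non-zero space stable under translation. Since the field is infinite, it contains a function $a$ with no zeros. Then $R$ is totally isotropic for the non-degenerate form $\sum_ua(u)f(u)f'(u)$, which contradicts $\dim R>M/2$.

Hence some $\Zb$-linear combination $\vt$ of the vectors $\vt_y\otimes\vt_{y'}$ satisfies $\theta_\vt\equiv\one_{[h]_{\cK(r)}}$ modulo $\fQ$ on $[h_0]_{\cK(0)}$. By Lemma~\ref{lem:gal}(2), the reduction of $\theta_{\vt^\varrho}$ modulo $\fP$ has the same support on $[h_0]_{\cK(0)}$.

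By Corollary~\ref{cor:zero}, there is $\vt_2\in\cT_{\Qb}^{\otimes(2n+1)}$ with $\theta_{\vt_2}=\one_{[h_0]_{\cK(0)}}$. It is integral at almost all $p$. We put $\beta=\vt^\varrho\otimes\vt_2$. The bound on the conductor follows from Lemma~\ref{lem:gal}(2).
\end{proof}

\subsection{Level $p$}
\begin{lem}\label{lem:digits}
Let $A$ be an abelian variety of dimension $g$ with a symmetric very ample line bundle $\cN$. Let $D>g$ and $t\ge0$. There are positive integers $a_0,\dots,a_t$ such that the multiplication map
\[
\bigotimes_{i=0}^t[a_i]^*H^0(A,\cN^D)\longrightarrow H^0(A,\cN^{k_t}),\qquad k_t=D\sum_{i=0}^ta_i^2,
\]
is surjective and $k_t\ge D(D/4g)^t$.
\end{lem}
\begin{proof}
The space $[a]^*H^0(\cN)$ generates $\cN^{a^2}$. If $k>ga^2$, then $H^i(\cN^{k-ia^2})=0$ for all $i>0$. Castelnuovo's lemma, that is, the Koszul complex of this space, shows that
\[
H^0(\cN^k)\otimes[a]^*H^0(\cN)\longrightarrow H^0(\cN^{k+a^2})
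\]
is surjective. Applying this $D$ times, we see that $H^0(\cN^k)\otimes[a]^*H^0(\cN^D)$ maps onto $H^0(\cN^{k+Da^2})$. Take $a_0=1$, and let $a_i$ be the largest integer with $ga_i^2<k_{i-1}$. Then $a_i^2\ge k_{i-1}/4g$, and the lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:large}
For almost all $p$, all ordinary $\fP\mid p$ and all $h\in H_f$, there is a bump at $h$ of rank $m_1-7n$ and of conductor dividing $N_0(\ell p)^\infty$.
\end{prop}
\begin{proof}
We may assume that $p$ is good and large. Translation by $H_p$ preserves bumps, so we may also assume $h_p=1$. Let $s$ be the largest integer with $\ell^{2s\kappa}\le c_1p$, and put $D=\ell^{2s-2}$. Then $D\gg p^{1/\kappa}$. By \eqref{eq:heis}, the group $\cK(2s)$ acts trivially on $\cT[\ell^s]$.

The space $\omega(h)\cT[\ell^s]_\F$ is the space of sections of a bundle on $A=\cA_{\ell^sh\Lambda,\F}$. This bundle is the $\ell^{2s}$-th power of a symmetric ample bundle. So it has the form $\cN^D$ with $\cN$ symmetric and very ample. We apply Lemma~\ref{lem:digits} with $t=\kappa$. Then $k_\kappa\gg p^{1+1/\kappa}$, so $k_\kappa\ge dnp$ for large $p$.

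The bundle $\cN^k$ separates $k$-jets, and the maximal ideal of the coordinate ring $\F[\X_0/p\X_0]$ of $\cG_{1,\F}$ has vanishing $dnp$-th power. Hence $H^0(\cN^{k_\kappa})$ restricts onto this ring. The map $[a_i]^*$ sends $[a]$ to $[a_ia]$. By \eqref{eq:jet}, the ring is therefore spanned by the products
\begin{equation}\label{eq:prod}
\prod_{i=0}^{\kappa}\ \sum_{a\in\X_0/p\X_0}\mu_{\omega(h)\xi_i}(\one_a)\,[a_ia],\qquad \xi_i\otimes\phi_0\in\cT[\ell^s]_\cO .
\end{equation}

Let $b\in\X_0/p\X_0$. We write $[b]$ as a linear combination of the products \eqref{eq:prod}, and let $\xi_b$ be a lift of the same combination of the tensors $\xi_0\otimes\dots\otimes\xi_\kappa$. Let $\phi_b$ be the characteristic function of
\[
\Bigl\{(x_0,\dots,x_\kappa)\in\X_0^{\kappa+1}\Bigm|\sum_ia_ix_i\equiv b\bmod p\Bigr\},
\]
and put $\vt_b=\xi_b\otimes\phi_b$. This vector is fixed by $\cK(2s)^p$. For $v\in\cK_p$, the value $\theta_{\vt_b}(hv)$ reduces to the coefficient of $[vb]$ in $[b]$. This is $1$ if $vb=b$, and $0$ otherwise.

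Let $b_1,\dots,b_n$ be a basis of $\X_0/p\X_0$ over $\cO_{K^+}/p$, and let $\beta$ be given by Proposition~\ref{prop:height} with $r=2s$. Then $\beta\otimes\vt_{b_1}\otimes\dots\otimes\vt_{b_n}$ is a bump at $h$ for the principal congruence subgroup of level $p$. Its rank is $6n+1+n(\kappa+1)=m_1-7n$.
\end{proof}

\subsection{The Integral Basis Problem}
\begin{thm}\label{thm:span}
There are a finite set $S$ of primes and an integer $m_0$ with the following property. Let $\fP\mid p$ be ordinary, and assume that either
\begin{enumerate}
\item $\dim V>m_1$ and $p\notin S$, or
\item $\dim V>m_0$.
\end{enumerate}
Then, for every compact open subgroup $U\subset H_f$ acting freely on $X$, the map $\theta:\cT(V\otimes W)_\cO^U\to C(X/U,\cO)$ is surjective.
\end{thm}
\begin{proof}
Let $S$ be the exceptional set of Proposition~\ref{prop:large}. Let $m_0$ be the maximum of $m_1$ and the numbers $j(p)+7n$ $(p\in S)$ from Proposition~\ref{prop:fixed}. Fix $h\in H_f$. In either case there is a bump at $h$ of some rank $j$ with $j+7n<\dim V$.

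A totally positive definite hermitian space of dimension at least two represents $1$. So we can write $V=K^{j+7n}\oplus V'$, and
\[
\cT(V\otimes W)=\cT^{\otimes(j+7n)}\otimes\cT(V'\otimes W).
\]
Any twist in the action of $H_f$ can be absorbed in the second factor. Choose $\vt'\in\cT(V'\otimes W)_\cO$ with $\theta_{\vt'}(h)=1$, and apply Proposition~\ref{prop:key} to the stabilizer of $\vt'$ in $U$. We obtain a $U'$-invariant vector $\vt\otimes\vt'$ with $\theta_{\vt\otimes\vt'}\equiv\one_{[h]_{U'}}$.

Since $U$ acts freely, the trace of this vector from $U'$ to $U$ gives $\one_{[h]_U}$ modulo $\fP$. The theorem follows from Nakayama's lemma.
\end{proof}

\section{Theta Lifts and Congruences}\label{sec:lift}
From now on $V=K^m$, the prime $p\ne\ell$ is good, and $\fP\mid p$ is ordinary. We write $\widehat\cO$ for the $p$-adic completion of $\cO$, and $\phi_0$ also for $\one_{\X_0^m}$. A vector of the form $\xi\otimes\phi_0$ is called \emph{unramified at} $p$.

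\subsection{Differential Operators}
Let $W_\sigma=W\otimes_{K,\sigma}\Qb$, and let $\Lambda_\sigma\subset W_\sigma$ be the $\cO$-span of $\Lambda$. Choose CM periods $\Omega_\sigma\in\C^\times$ such that
\[
\operatorname{Lie}\cA_{\Lambda,\cO}=\bigoplus_\sigma\Omega_\sigma^{-1}\Lambda_\sigma\ \subset\ W_\R
\]
at all good primes. We put $\Omega^\lambda=\prod_\sigma\Omega_\sigma^{|\lambda_\sigma|}$.

The formal group of $\cA_\Lambda$ over $\widehat\cO$ is the formal torus with character group $\X_0$. Its Lie algebra is $\Hom(\X_0,\widehat\cO)$. Thus each $Q\in\Sym(\bigoplus_\sigma\Lambda_\sigma^m)$ defines an $\widehat\cO$-valued polynomial function on $\X_0^m$, compatibly with the actions of $H$ and $G$. The next lemma is essentially contained in \cite{No} and \cite[\S2]{BK}, where the algebraicity of the left side is also proved.

\begin{lem}\label{lem:moment}
If $Q$ has degree $|\lambda_\sigma|$ in $\Lambda_\sigma^m$ for each $\sigma$, then
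\[
\Omega^{-\lambda}\,\partial_Q(\xi\otimes\phi_0)(0)=\int_{\X_0^m}Q\,d\mu_\xi .
\]
\end{lem}
\begin{proof}
Identify $\C$ with $\C_p$ compatibly with $\fP$. The bundle $\cL$ has two trivializations on the formal neighborhood of the origin. In the analytic one, a section is its Taylor series. In the one given by (b), the section $\xi\otimes\phi_0$ is the Fourier transform of $\mu_\xi|_{\X_0^m}$, by \eqref{eq:jet}.

Their ratio is a power series $\epsilon(z)$ with $\epsilon(0)=1$. Both trivializations are compatible with isogenies of degree prime to $p$. Hence $\epsilon(az)=\epsilon(z)$ for every $p$-adic unit $a\in K$ with $a\bar a=1$. No non-constant monomial is fixed by all such $a$, so $\epsilon=1$. Differentiating the Fourier transform gives the formula.
\end{proof}

Let $W_\lambda=\bigotimes_\sigma S_{\lambda_\sigma}(W_\sigma)$, where $S_{\lambda_\sigma}$ is the Schur functor, and define $V_\lambda$ in the same way. By Cauchy's formula, $V_\lambda$ is the space of equivariant maps $P:W_\lambda\to\Sym(\bigoplus_\sigma W_\sigma^m)$. Fix a lattice $\cW\subset W_\lambda$ stable under the group scheme $\prod_\sigma\GL(\Lambda_\sigma)$. Let $\cV\subset V_\lambda$ be the lattice of those $P$ which map $\cW$ into $\Sym(\bigoplus_\sigma\Lambda_\sigma^m)$.

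\begin{dfn}
Let $U=U^p\cK_p$. A \emph{form of weight $\lambda$ and level $U$} is a function $\varphi:H_f/U\to W_\lambda$ with $\varphi(\gamma h)=\gamma\varphi(h)$ for $\gamma\in H(\Q)$. It is \emph{integral} if $\varphi(H^p)\subset\cW$. For a $U$-invariant $\vt$, its \emph{theta lift} is the function $\Theta_\vt(\varphi):G_f\to V_\lambda^\vee$ given by
\[
\Theta_\vt(\varphi)(g)(P)=\Omega^{-\lambda}\sum_{h\in X/U}\frac1{|\Gamma_h|}\,\theta\bigl(g,h;P(\varphi(h)),\vt\bigr),
\]
where $\Gamma_h=H(\Q)\cap hUh^{-1}$. A form on $G$ is \emph{integral} if it maps $G^p$ into $\cV^\vee$.
\end{dfn}

Suppose that $\vt$ is integral and unramified at $p$, and that $p$ divides no $|\Gamma_h|$. Then $\Theta_\vt$ preserves integrality, by Lemma~\ref{lem:moment}. The lift formed at a smaller level $U'\subset U$ equals the lift at level $U$ for the trace of $\vt$.

\begin{lem}\label{lem:mob}
Let $R=\cO_{K^+}\otimes\Z_q$ for a prime $q$, and let $M_1$ be an $R$-lattice in $R[1/q]^m$. Let $\phi$ be a locally constant, left $\GL_n(R)$-invariant, $\cO$-valued function on the $n\times m$ matrices, supported on the set $M_1^n$ of matrices with rows in $M_1$. Then $\phi$ is an $\cO$-linear combination of the functions $\one_{M^n}$, where $M\subset M_1$ is a lattice.
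\end{lem}
\begin{proof}
The function $\phi$ is invariant under translation by $(q^rR^m)^n$ for some $r$. Since $R$ is a product of local rings, two matrices with the same row span modulo $q^r$ differ modulo $q^r$ by an element of $\GL_n(R)$. So $\phi(x)$ depends only on the lattice spanned by $q^rR^m$ and the rows of $x$. We conclude by M\"obius inversion on the finite set of lattices between $q^rR^m$ and $M_1$.
\end{proof}

\begin{thm}\label{thm:lift}
Let $m>m_1$. Outside a finite set of primes $p$, independent of $m$, the following holds for every ordinary $\fP\mid p$. For every primitive form $\varphi$, of any weight $\lambda$ and any level $U=U^p\cK_p$, there is a $U$-invariant $\vt\in\cT_\cO^{\otimes m}$, unramified at $p$, such that $\Theta_\vt(\varphi)$ is primitive.
\end{thm}
\begin{proof}
Choose $h\in H^p$ and $w\in\cW^\vee$ such that $\langle\varphi(h),w\rangle$ is a unit. We apply Propositions~\ref{prop:large} and~\ref{prop:key}. We then tensor with $m-m_1$ copies of an element of $\cT[\ell]_\cO$ whose theta function takes the value $1$ at $h$. This gives a $U'$-invariant $\vt'$ of rank $m$ with $\theta_{\vt'}\equiv\one_{[h]_{U'}}$. We can arrange that $U'\subset U$, that $U'^p\cK_p$ acts freely on $X$, and that $U'_p$ is trivial modulo $p$.

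Let $y$ run over representatives in $H^p$ of $X/U'^p\cK_p$, one of which is $h$. Let $v$ run over $\cK_p/U'_p$. The products $yv$ represent $X/U'$, so
\begin{equation}\label{eq:unit}
\sum_{y,v}\langle\varphi(y),vw\rangle\,\theta_{\vt'}(yv)\not\equiv0 .
\end{equation}

Let $e'$ be as in Proposition~\ref{prop:key}(1). For $x\in\X^m$, define $v(x)\in\operatorname{End}(\X)$ by $(x_1,\dots,x_n)=v(x)e'$. The vector $\vt'$ is a sum of terms $\xi\otimes\one_Z$, where $\xi$ is integral and fixed by $U'^p$, and $Z$ is a compact open $U'_p$-stable set with $v(Z)\subset U'_p$. One of these terms satisfies \eqref{eq:unit}, and we fix it. The sets $vZ$ are disjoint. Let $\widetilde Z$ be their union.

Since $\cW^\vee\otimes\widehat\cO$ is a polynomial representation of $\GL(\X_0)$, the formula
\[
P_w(a)(x)=\langle a,v(x)w\rangle\qquad(a\in\cW)
\]
defines an element $P_w$ of $V_\lambda\otimes\C_p$. On $vZ$ we have $v(x)w\equiv vw$. So \eqref{eq:unit} becomes
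\begin{equation}\label{eq:unit2}
\sum_y\int_{\widetilde Z}P_w(\varphi(y))\,d\mu_{\omega(y)\xi}\not\equiv0 .
\end{equation}

The set $\widetilde Z$ lies in a $\cK_p$-stable lattice of $\X^m$ on which $v(x)\in\operatorname{End}(\X_0)$. By Lemma~\ref{lem:mob}, we can replace $\widetilde Z$ in \eqref{eq:unit2} by a lattice with the same property. By weak approximation, this lattice is $\gamma\X_0^m$ for some $\gamma\in G(\Q)$. The linear map $x\mapsto v(\gamma x)$ sends $\X_0^m$ into $\operatorname{End}(\X_0)$. Hence $P(a)=P_w(a)\circ\gamma$ defines an element $P\in\cV\otimes\widehat\cO$.

Put $g=(\gamma^p)^{-1}$. Evaluation at $0$ is invariant under $\omega(\gamma)$. By Lemma~\ref{lem:model}, the substitution $x\mapsto\gamma x$ therefore changes $\mu_{\omega(y)\xi}$ into $\mu_{\omega(g,y)\xi}$, up to a unit independent of $y$. Lemma~\ref{lem:moment} now gives
\[
\Theta_{\xi\otimes\phi_0}(\varphi)(g)(P)\not\equiv0
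\]
at level $U'^p\cK_p$. This lift is integral, so it is primitive. We take for $\vt$ the trace of $\xi\otimes\phi_0$ to $U$.
\end{proof}

\subsection{The Modulus of Congruence}\label{sec:cong}
We make the following assumption.
\begin{quote}
(U)\quad The extension $K/K^+$ is unramified at all finite places and split at the places above $2$, and $\Lambda$ is stable under $\cO_K$.
\end{quote}
For example, one can take $K=\Q(\sqrt{-3},\sqrt{-7})$, any even $n$, and $W$ split at all finite places.

We choose $\alpha$ to be trivial on the two isotropic summands of $\Lambda$ at each place above $2$. Then $\vt_0^{\otimes m}$ is the standard unramified vector at every finite place. The stabilizers $\cK_G$ of $\cO_K^m$ and $\cK_H$ of $\Lambda$ act on it by characters $\eta_G$ and $\eta_H$, which come from the twist in the normalization of $\omega$.

By forms of \emph{level one} we mean forms on $H$ which transform under $\cK_H$ by $\eta_H^{-1}$, and forms on $G$ which transform under $\cK_G$ by $\eta_G$. We write $\mathcal M_H(\cO)$ and $\mathcal M_G(\cO)$ for the integral ones of weight $\lambda$. Let $\Theta$ be the lift for $\vt_0^{\otimes m}$, formed by summing over $X/\cK_H$.

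Let $\chi_K$ be the quadratic character of $K/K^+$. Let $\chi$ be the Hecke character of $K$, extending $\chi_K^m$, which defines the splitting of $\omega$ over $H$ \cite{Ku}. For a Hecke eigenform $\varphi$ of level one, we put
\[
D(\varphi)=L\Bigl(\frac{m-n+1}2,\varphi\otimes\chi,\mathrm{St}\Bigr)\prod_{i=0}^{n-1}L_{K^+}(m-i,\chi_K^{m-i})^{-1}.
\]
The unramified computation in the pullback formula \cite{Li}, \cite{Sh1} states that, when $\cK_H$ has volume one,
\begin{equation}\label{eq:zeta}
\int_{H_f}\langle\omega(y)\vt_0^{\otimes m},\vt_0^{\otimes m}\rangle\,\varphi(hy)\,dy=\langle\vt_0,\vt_0\rangle^mD(\varphi)\,\varphi(h).
\end{equation}
With $\operatorname{mass}(G)=\sum_g|\Gamma_g|^{-1}$, the sum being over $G(\Q)\backslash G_f/\cK_G$, we define
\begin{equation}\label{eq:L}
\mathbb{L}(\varphi)=\operatorname{mass}(G)\,\langle\vt_0,\vt_0\rangle^m\prod_{\sigma\in\Sigma}\Bigl(\frac{\pi}{|\Omega_\sigma|^2}\Bigr)^{|\lambda_\sigma|}D(\varphi).
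\end{equation}
The first two factors depend on neither $\varphi$ nor $\lambda$.

\begin{thm}\label{thm:cong}
Assume \textup{(U)} and $m>m_1$. Outside a finite set of primes $p$, independent of the weight, the following holds for every ordinary $\fP\mid p$. Let $\varphi$ be a primitive Hecke eigenform of level one and weight $\lambda$, with $p>m+\max_\sigma|\lambda_\sigma|$.
\begin{enumerate}
\item The lift $\Theta(\varphi)$ is primitive, and $\mathbb{L}(\varphi)\in\cO$.
\item For an ideal $\mathfrak a\subset\cO$, the lift $\Theta(\varphi)$ is congruent modulo $\mathfrak a$ to an integral form orthogonal to the image of $\Theta$ if and only if $\mathbb{L}(\varphi)\in\mathfrak a$.
\item If $\fP$ divides $\mathbb{L}(\varphi)$, some eigenform orthogonal to the image of $\Theta$ has the same Hecke eigenvalues away from $p$ as $\Theta(\varphi)$ modulo $\fP$.
\end{enumerate}
\end{thm}
\begin{proof}
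We exclude the primes at which $\delta$ is not a unit, and those dividing some $|\Gamma_g|$ or $|\Gamma_h|$.

We first show that $\Theta$ is injective modulo $\fP$. Let $\varphi'\in\mathcal M_H(\cO)$ be primitive. It has level $\cK$, so the proof of Theorem~\ref{thm:lift} gives $\xi$ such that $\Theta_{\xi\otimes\phi_0}(\varphi')$ is primitive. By Propositions~\ref{prop:large} and~\ref{prop:key}(2), the conductor of $\xi$ divides $N_2\ell^\infty$, where $N_2$ is independent of $p$, $\lambda$ and $\varphi'$. After taking a trace twisted by $\eta_H^{-1}$, we may assume that $\cK_H^p$ acts on $\xi$ by $\eta_H$.

At each finite place, the vectors with this transformation law are spanned over $\C$ by the translates of the unramified vector under the local component of $G$. At split places this is Lemma~\ref{lem:mob}. At inert places it is a theorem of Howe \cite[Chapitre~5]{MVW}. Away from $\ell$, the components of $\xi$ lie in a fixed finite-dimensional space. For almost all $p$, the integral vectors of this space are therefore $\cO$-linear combinations of such translates. At $\ell$, the same holds by Lemma~\ref{lem:mob}. So $\Theta_{\xi\otimes\phi_0}(\varphi')$ is an $\cO$-linear combination of $G^p$-translates of $\Theta(\varphi')$, and $\Theta(\varphi')$ must be primitive.

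We give $\Sym(\bigoplus_\sigma W_\sigma^m)$ the hermitian form with $\|w^k\|^2=k!\,(w,w)^k$. As $p>|\lambda_\sigma|$, we may take for $\cW$ a self-dual lattice cut out of the tensor powers of the $\Lambda_\sigma$ by a self-adjoint idempotent. Then $\cV$ is self-dual for the form defined by $\langle Pa,P'a'\rangle=\langle P,P'\rangle\langle a,a'\rangle$. Let $\cO'$ be the local ring at the complex conjugate of $\fP$, which is again ordinary. The Petersson product
\[
(\varphi_1,\varphi_2)=\sum_h|\Gamma_h|^{-1}\langle\varphi_1(h),\varphi_2(h)\rangle
\]
is a perfect pairing between $\mathcal M_H(\cO)$ and $\mathcal M_H(\cO')$. The same holds for $G$. By the first part of the proof, $\Theta$ is a split injection over $\cO'$. Hence its adjoint
\[
\Theta^*:\mathcal M_G(\cO)\longrightarrow\mathcal M_H(\cO)
\]
is surjective.

We now apply Fact~\ref{fact:sw} with $Q=P(\varphi_1(h))$ and $Q'=P(\varphi_2(h'))$. We sum over $h$, over $h'$, and over an orthonormal basis $\{P\}$ of $V_\lambda$. The sum over $h$ and $\gamma$ unfolds to the integral \eqref{eq:zeta}. Comparing the two inner products on the symmetric algebra, we find
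\[
\Theta^*\Theta(\varphi)=\varepsilon\,\mathbb{L}(\varphi)\,\varphi,\qquad \varepsilon=\dim V_\lambda\prod_\sigma|2\sigma(\delta)|^{|\lambda_\sigma|}.
\]
By the hook-content formula, $\varepsilon$ is a unit. Since $\varphi$ is primitive, we get $\mathbb{L}(\varphi)\in\cO$. This proves (1).

Choose $\Psi\in\mathcal M_G(\cO)$ with $\Theta^*\Psi=\varphi$. Then
\[
\Phi=\Theta(\varphi)-\varepsilon\,\mathbb{L}(\varphi)\Psi
\]
lies in $\ker\Theta^*$, which consists of the integral forms orthogonal to the image of $\Theta$. It is congruent to $\Theta(\varphi)$ modulo $\mathbb{L}(\varphi)$. Conversely, suppose that $\Theta(\varphi)$ is congruent modulo $\mathfrak a$ to an element of $\ker\Theta^*$. Applying $\Theta^*$ gives $\mathbb{L}(\varphi)\varphi\equiv0$ modulo $\mathfrak a$, so $\mathbb{L}(\varphi)\in\mathfrak a$. This proves (2).

Finally, the theta lift intertwines the spherical Hecke algebras \cite[Chapitre~5]{MVW}. So $\Theta(\varphi)$ is an eigenform, and $\ker\Theta^*$ is stable under the Hecke operators away from $p$. If $\fP$ divides $\mathbb{L}(\varphi)$, then $\Phi$ reduces to a non-zero eigenvector in $\ker\Theta^*\otimes\F$. The lifting lemma of Deligne and Serre \cite[Lemme~6.11]{DS} gives (3).
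\end{proof}

\end{document}
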